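# A direct proof of the correspondence between almost classical skew bracoids and Hopf–Galois structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin-Lyons proved that the almost classical Hopf–Galois structures on a finite separable field extension correspond bijectively to the almost classical skew bracoid operations on the associated coset space. We prove this in three short steps from the definitions, Galois descent and the linear independence of field embeddings. The proof uses neither the general correspondence between skew bracoids and Hopf–Galois structures nor the Greither–Pareigis classification. We also give short proofs of her induction theorem and of the surjectivity of the Hopf–Galois correspondence for almost classical structures.

## 1. The theorem

### Skew bracoids

A *skew bracoid* $(G,X)$ consists of a group $G$, a group $(X,\star)$ with identity $o$, and a transitive action of $G$ on the set $X$ such that

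$$g(x\star y)=(gx)\star(go)^{-1}\star(gy)\qquad(g\in G,\ x,y\in X).\tag{1}$$

It is *almost a brace* if $S=\operatorname{Stab}_G(o)$ has a normal complement $H$ in $G$. It is *almost classical* if such an $H$ can be chosen with

$$(ho)\star(h'o)=hh'o\qquad(h,h'\in H).\tag{2}$$

Let $L/K$ be a finite separable extension, and let $E/K$ be any finite Galois extension containing $L$. Put

$$G=\operatorname{Gal}(E/K),\qquad S=\operatorname{Gal}(E/L),\qquad X=G/S,\qquad o=S\in X.$$

Let $\lambda:G\to\operatorname{Perm}(X)$ be left translation. An *almost classical operation* is a group law on $X$, with identity $o$, that makes $(G,X)$ an almost classical skew bracoid under this action. We identify $X$ with the set of $K$-embeddings $L\to E$ by $gS\mapsto g|_L$.

### Hopf–Galois structures

A *Hopf–Galois structure* on $L/K$ is a $K$-Hopf algebra $A$ with an action making $L$ an $A$-module algebra, such that $L\otimes_KA\to\operatorname{End}_K(L)$ is bijective. Two structures are identified if there is a Hopf algebra isomorphism between them that respects the actions.

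Almost classical structures are defined through the following construction of Greither and Pareigis [GP]. Let $R\le\operatorname{Perm}(X)$ be a regular subgroup normalised by $\lambda(G)$. Let $G$ act on $E[R]$ by the Galois action on $E$ and by conjugation on $R$. The Hopf–Galois structure attached to $R$ is $A_R=E[R]^G$, acting on $L$ by the restriction of the $E$-linear map

$$\Phi:E[R]\to\operatorname{Hom}_K(L,E),\qquad \Phi(f)=f^{-1}(o)\quad(f\in R).\tag{3}$$

The construction is usually stated for the Galois closure of $L/K$. A larger $E$ gives the same $A_R$, because $\ker\lambda$ acts trivially on $R$ and its fixed field is the Galois closure.

For a normal complement $H$ of $S$ in $G$, let $C_H$ be the centraliser of $\lambda(H)$ in $\operatorname{Perm}(X)$, also written $\lambda(H)^{\mathrm{opp}}$. The *almost classical Hopf–Galois structures* are the structures $A_{C_H}$.

Given a group law $\star$ on $X$, write $r_y(x)=x\star y$ and $R_\star=\{r_y:y\in X\}$.

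**Theorem 1** (Martin-Lyons [ML, Theorem 5.3]). *The map $\star\mapsto A_{R_\star}$ is a bijection from the almost classical operations on $X$ onto the almost classical Hopf–Galois structures on $L/K$.*

This is the bijection of [ML], where $R_\star$ is written $\rho_\star(X)$.

## 2. Previous work and what is new

Almost classically Galois extensions were introduced in [GP], and Kohl [K] applied the name to the structures. Martin-Lyons and Truman [MT, Theorem 5.1], extending work of Stefanello and Trappeniers [ST], matched all Hopf–Galois structures on $L/K$ with skew bracoid operations on $X$. Theorem 1 identifies the almost classical objects on the two sides.

The only proof of Theorem 1 that I know is the one in [ML]. The later discussion by Darlington and O'Brien [DO, §2.3] quotes a holomorph criterion from [ML]. The contribution of this note is a proof that removes four ingredients of the original.

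| Task | Proof in [ML] | Proof here |
|---|---|---|
| Obtain the relation (1) | The general correspondence [MT, Theorem 5.1] | One conjugation, evaluated at $o$ |
| Identify $C_H$ | An inclusion and a size argument, which needs the order of the centraliser of a regular group | Evaluation at $o$ |
| Invert the map | A second representation $\rho_H$, whose group law is transported back to $X$ | Both sides are parametrised by $H$, and one formula gives injectivity |
| Distinguish Hopf–Galois structures | The Greither–Pareigis classification | Linear independence of embeddings |

Apart from the construction of $A_R$, which is needed to state the theorem, we use two textbook facts.

- **Galois descent.** If $G$ acts semilinearly on an $E$-vector space $V$, then the natural map $E\otimes_KV^G\to V$ is an isomorphism.
- **Dedekind's lemma.** Distinct embeddings $L\to E$ are linearly independent over $E$.

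The elementary ideas in the proof have antecedents. Step 1 is an instance of the familiar description of the normaliser of the left translations (compare [MT, Theorem 2.8]). Step 2 is the classical computation of their centraliser (see [DM, §4.2]), and its easy inclusion also appears in [ML]. Step 3 uses the viewpoint of [ST] and [MT] that the elements of the additive group act as field embeddings.

## 3. Proof of Theorem 1

Let $H$ be any normal complement of $S$. The map $h\mapsto ho$ is a bijection $H\to X$, so exactly one operation $\star=\star_H$ satisfies (2). It is a group law with identity $o$, and

$$(ho)\star y=hy\qquad(h\in H,\ y\in X).\tag{4}$$

**Step 1: the relation (1) is automatic.** Fix $g\in G$ and $x=ho$, and put $c=ghg^{-1}o$. Since $ghg^{-1}\in H$, equation (4) gives

$$g(x\star y)=(ghg^{-1})(gy)=c\star(gy)\qquad\text{for all }y\in X.$$

Taking $y=o$ gives $c=(gx)\star(go)^{-1}$, which proves (1). Thus the almost classical operations are exactly the operations $\star_H$.

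**Step 2: $C_H=R_\star$.** By (4), $H$ acts by left multiplications. These commute with every $r_y$ by associativity. Conversely, if $f\in C_H$, then

$$f(ho)=hf(o)=(ho)\star f(o)\qquad\text{for all }h\in H,$$

so $f=r_{f(o)}$. Hence $C_H=R_\star$. This group is regular, and $\lambda(G)$ normalises it because $\lambda(G)$ normalises $\lambda(H)$. So the map in the theorem sends $\star_H$ to $A_{C_H}$. It is therefore well defined and surjective.

**Step 3: the structure $A=A_{R_\star}$ determines $\star$.** By descent, $E[R_\star]=E\otimes_KA$, and $\Phi$ is the $E$-linear extension of the action of $A$ on $L$. By (3), $\Phi(r_y^{-1})=y$, so $\Phi$ is injective by Dedekind's lemma. Since $r_x^{-1}r_y^{-1}=r_{x\star y}^{-1}$, we have

$$x\star y=\Phi\bigl(\Phi^{-1}(x)\,\Phi^{-1}(y)\bigr).$$

The right side depends only on the algebra $A$ and its action on $L$, up to isomorphism. So the map is injective. $\square$

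**Remark 1.** A reader who grants the Greither–Pareigis classification, as [ML] does, can replace Step 3 by one sentence: $R_\star$ determines $\star$, since $r_y$ is its only element sending $o$ to $y$. That sentence and Steps 1 and 2 use neither finiteness nor faithfulness. So for *any* group $G$ and subgroup $S$, the map $\star\mapsto R_\star$ is a bijection from the almost classical operations on $G/S$ onto the groups $C_H$.

**Remark 2.** Taking $E$ to be the Galois closure gives the usual meaning of "almost classical structure". For a larger $E$, complements must be taken in the same group $G$ on both sides, as we have done. For example, let $L/K$ be quadratic. Both sets in Theorem 1 have one element when $E=L$, and both are empty when $E/K$ is cyclic of degree four.

## 4. Two companion results

Theorem 1 does not depend on this section. Here we prove the application that follows it in [ML], and then the other theorem of that paper.

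### Surjectivity of the Hopf–Galois correspondence

For a Hopf subalgebra $B$ of a Hopf–Galois structure with counit $\varepsilon$, put

$$L^B=\{t\in L: b\cdot t=\varepsilon(b)t\text{ for all }b\in B\}.$$

The following result is due to Greither and Pareigis [GP, Theorem 5.2]. It is recovered in [ML, Corollary 5.4] using $\gamma$-functions, left ideals and [MT, Theorem 5.9]. The description of $C_H$ above gives it directly.

**Corollary 2.** *If $A$ is an almost classical structure on $L/K$, then every intermediate field $F$ equals $L^B$ for some Hopf subalgebra $B$ of $A$.*

*Proof.* Write $A=A_{C_H}$, let $\star=\star_H$, and put $U=H\cap\operatorname{Gal}(E/F)$. Since $G=HS$ and $S\le\operatorname{Gal}(E/F)$, the group $S$ normalises $U$ and $\operatorname{Gal}(E/F)=US$. Hence $F=L\cap E^U$.

By (2), $P=\{r_{uo}^{-1}:u\in U\}$ is a subgroup of $C_H$, so it is centralised by $\lambda(H)$. For $s\in S$, relation (1) gives $\lambda(s)r_y\lambda(s)^{-1}=r_{sy}$. Also $suo=(sus^{-1})o$, so $\lambda(S)$ normalises $P$.

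Thus $P$ is stable under $G$. By descent, $B=E[P]^G$ is a Hopf subalgebra of $A$ that spans $E[P]$ over $E$.

For $t\in L$, the condition $\Phi(b)(t)=\varepsilon(b)t$ is $E$-linear in $b$. So it holds for all $b\in B$ exactly when it holds for all $b\in P$. For $b=r_{uo}^{-1}$ it reads $u(t)=t$. Therefore $L^B=L\cap E^U=F$. $\square$

### Induced skew bracoids

The induction theorem of [ML] generalises a construction of Crespo, Rio and Vela [CRV]. It is a case of the following criterion, which parallels the description of induced Hopf–Galois structures as tensor products by Gil-Muñoz and Rio [GR]. The coordinatewise verification of (1) is the same as in [ML], but the criterion needs no complement.

**Proposition 3.** *Let $(G,N)$ and $(G,M)$ be skew bracoids, finite or infinite, and let $S=\operatorname{Stab}_G(e_N)$. The diagonal action makes $(G,N\times M)$ a skew bracoid if and only if $S$ is transitive on $M$.*

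*Proof.* Relation (1) holds in each coordinate, so only transitivity is in question. Every $G$-orbit meets $\{e_N\}\times M$, and two points of this set lie in the same $G$-orbit exactly when they lie in the same $S$-orbit. $\square$

**Corollary 4** ([ML, Theorem 3.1]). *Let $(G,N)$ be almost a brace, with $G=H\rtimes S$ and $S=\operatorname{Stab}_G(e_N)$, and let $\pi:G\to S$ be the projection. For any skew bracoid $(S,M)$, the rule $g(\eta,\mu)=(g\eta,\pi(g)\mu)$ makes $(G,N\times M)$ a skew bracoid.*

*Proof.* Let $G$ act on $M$ through the homomorphism $\pi$. Each element of $G$ acts as an element of $S$, so (1) holds. Since $\pi|_S=\mathrm{id}$, the subgroup $S$ is transitive on $M$. Apply Proposition 3. $\square$
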